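\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title[Analytic torsion of cones]{A short proof of the formula for the analytic torsion of a finite metric cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\ABM}{A_{\rm BM,abs}}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Hartmann and Spreafico for the $L^2$ analytic torsion of the finite metric cone over a closed manifold of any dimension. Earlier proofs identify the local term of this formula by also computing the torsion of a frustum and applying the anomaly theorem of Br\"uning and Ma. We evaluate the local term directly. By Patodi's cancellation on the section of the cone, it depends only on the first correction in the expansion of a solution of a Riccati equation, and this correction reproduces the Berezin integral of Br\"uning and Ma term by term.
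\end{abstract}

\maketitle

\section{Introduction and statement of the result}
\label{s1}

Let $(W,g)$ be a closed connected oriented Riemannian manifold of dimension $m\geq 1$. If $X$ is either $W$ or the cone over $W$ defined below, and $\Delta$ is the Hodge-Laplace operator of $X$, the \emph{torsion zeta function} and the \emph{analytic torsion} \cite{RS} of $X$ are
\[
t_X(s)=\frac12\sum_q(-1)^q q\sum_{\lambda\in\Sp_+\Delta^{(q)}}\lambda^{-s},\qquad \log T(X)=t_X'(0).
\]
The series converges for large $\Re s$ and is continued meromorphically. For the cone, the existence of this continuation and its regularity at $s=0$ will come out of the proof. Operators on $W$ carry a tilde, $\Ha^q(W)$ is the space of harmonic $q$-forms, and $r_q=\dim\Ha^q(W)$.

\begin{defi}\label{cone}
The \emph{finite metric cone} $C_l(W)$ is $(0,l]\times W$ with the metric $dx\otimes dx+x^2g$. Its Hodge-Laplace operator is $\Delta=dd^*+d^*d$, where $d$ is the maximal closed extension of the exterior derivative in $L^2$, with one modification when $m=2p$ is even. In that case an orthogonal decomposition $\Ha^p(W)=V_a\oplus V_r$ into subspaces of equal dimension is given, and the components $u(x)\varphi$ with $\varphi\in V_r$ of a form in the domain of $d$ must satisfy $u(0)=0$.
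\end{defi}

This imposes absolute boundary conditions at $x=l$, and Cheeger's ideal boundary conditions \cite{Che} at the tip: Neumann on $V_a$ and Dirichlet on $V_r$. One usually also asks that $V_a$ and $V_r$ be isotropic for the cup product, but we shall not use this.

The formula for the torsion contains the boundary term of Br\"uning and Ma \cite{BM1,BM2}, which we write out for the cone. Let $e_1,\dots,e_m$ be a local oriented orthonormal frame of $(W,g)$, with dual frame $e^a$, and let $R$ be the curvature two form of $W$. In the graded tensor product $\Lambda T^*W\hat\otimes\Lambda T^*W$, where a hat marks the second factor, put
\[
\dot R=\frac12\sum_{a,b}\langle e_a,Re_b\rangle\wedge\hat e^a\wedge\hat e^b,\qquad
\dot S=-\frac12\sum_a e^a\wedge\hat e^a .
\]
These two elements commute. The second one is $\frac12\sum_a\langle\nabla e_{\mathfrak n},e_a/l\rangle\wedge\hat e^a$, computed on $\partial C_l(W)$ with the inward unit normal $e_{\mathfrak n}=-\partial_x$. The Berezin integral $\int^B$ sends $\omega\wedge\hat e^1\wedge\dots\wedge\hat e^m$ to $(-1)^{m(m+1)/2}\pi^{-m/2}\omega$, and annihilates terms of lower degree in the $\hat e^a$.

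\begin{defi}\label{anomaly}
The \emph{anomaly boundary term} of the cone is
\begin{equation}\label{BM}
\ABM(\partial C_l(W))=\frac12\int_W\int_0^1\frac{du}{u}\int^B\e^{-\frac12\dot R-u^2\dot S^2}\sum_{j\geq1}\frac{(u\dot S)^j}{2\Gamma(\frac j2+1)} .
\end{equation}
\end{defi}

This is $-\frac12\int B(\nabla)$ for the form $B$ of \cite[(1.17)]{BM1}, which is the normalisation used in \cite{HS1,HS2,MV}.

Let $\lambda_{q,n}$, $n\geq1$, be the eigenvalues of $\tilde\Delta$ on coexact $q$-forms, $0\leq q\leq m-1$, \emph{repeated according to multiplicity}, and set
\[
\alpha_q=\frac12(1+2q-m),\qquad \mu_{q,n}=\sqrt{\lambda_{q,n}+\alpha_q^2}.
\]
We prove the following result, which is Theorem 1.1 of \cite{HS2}. As in that paper, the divergent series over $n$ is zeta regularised: its terms are multiplied by $\mu_{q,n}^{-2s}$, and the sum is continued to $s=0$.

\begin{theo}[Hartmann and Spreafico]\label{main}
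If $m=2p-1$, then
\[
\log T_{\rm abs}(C_l(W))=\frac12\sum_{q=0}^{p-1}(-1)^qr_q\log\frac{l^{2p-2q}}{2p-2q}+\frac12\log T(W,g)+\ABM(\partial C_l(W)).
\]
If $m=2p$, then
\begin{align*}
\log T_{\rm abs,ideal}(C_l(W))={}&\frac12\sum_{q=0}^{p-1}(-1)^qr_q\log\frac{l^{2p-2q+1}}{(2p-2q+1)((2p-2q-1)!!)^2}+\frac{(-1)^p}{4}r_p\log l\\
&+\frac12\sum_{q=0}^{p-1}(-1)^q\sum_{n=1}^\infty\log\frac{1+\alpha_q/\mu_{q,n}}{1-\alpha_q/\mu_{q,n}}
+\frac12\chi(W)\log2+\ABM(\partial C_l(W)).
\end{align*}
\end{theo}

The torsion of a cone with general section was computed by Vertman \cite{Ver1} and by Hartmann and Spreafico \cite{HS1,HS2}, by means of Spreafico's theory of double sequences \cite{Spr}. In those computations the local term appears as a combination of residues, whose coefficients are built recursively from the uniform expansions of the Bessel functions. The main difficulty is to recognise this combination as \eqref{BM}. It was done by direct calculation for spheres \cite{HS1,Har}, and for odd $m\leq5$ with Gilkey's explicit heat coefficients \cite{HS1}. For general $W$, the proofs known to us \cite{Ver2,MV,HS1,HS2,HS3} repeat the spectral computation on a frustum $[l_1,l_2]\times W$, and compare the outcome with the anomaly theorem of \cite{BM1,BM2}.

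Our argument stays on the cone, and has two steps. First, each coexact eigenform of $W$ contributes through a single Dirichlet-to-Neumann function. We write this function as a product of three factors, see \eqref{three}, which give respectively $\frac12\log T(W,g)$, the regularised series, and the local term. Second, the local term is an alternating sum over $q$ of heat coefficients of $W$ multiplied by polynomials in $q$. Patodi's cancellation removes all but the leading coefficient of each polynomial. Hence the recursion never has to be solved, and what remains is the power series expansion of \eqref{BM}. Neither the anomaly theorem nor the Cheeger-M\"uller theorem is used, and the local term is treated in the same way for all $m$.

The tools are not new. The separation of variables is Cheeger's \cite{Che}, arranged into subcomplexes as in \cite{Ver1}, where this arrangement is credited to Lesch. The comparison of two boundary conditions through a Dirichlet-to-Neumann operator goes back to \cite{For,BFK}. Lemma \ref{sum} is an elementary case of the method of \cite{BKD,Spr}, and the expansion in Lemma \ref{ric} is a form of the Debye-Olver expansion \cite{Olv}. Lemma \ref{pat} is a known extension of Patodi's theorem \cite{Pat}, see \cite{Don,GS}. We include proofs of all these lemmas. Our contribution is to use the last one to evaluate the local term; the low dimensional calculation of \cite{HS1} is the closest precedent. Beyond elementary Sturm-Liouville and Hodge theory, we quote only the classical determinant \eqref{bessel}, the Weitzenb\"ock formula, and the heat kernel expansion on a closed manifold.

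\section{The spectrum of the cone and the torsion zeta function}
\label{s2}

Denote by $j_{\mu,k}$ and $\hat j_{\mu,\alpha,k}$ the positive zeros of $J_\mu(\beta)$ and of $\alpha J_\mu(\beta)+\beta J_\mu'(\beta)$. Fix an orthonormal basis of homogeneous harmonic forms on $W$, adapted to $V_a\oplus V_r$. For an element $\varphi$ of degree $q$ of this basis, put
\[
\nu(\varphi)=-\tfrac12\quad\text{if }\varphi\in V_r,\qquad \nu(\varphi)=|1-\alpha_q|=\left|\tfrac{m+1}{2}-q\right|\quad\text{otherwise}.
\]

\begin{lem}\label{spec}
For large $\Re s$,
\[
t_{C_l(W)}(s)=\frac{l^{2s}}{2}\sum_{q=0}^{m-1}(-1)^q\sum_{n,k\geq1}\left(j_{\mu_{q,n},k}^{-2s}-\hat j_{\mu_{q,n},\alpha_q,k}^{-2s}\right)+t_{\rm har}(s),
\]
where
\[
t_{\rm har}(s)=-\frac12\sum_\varphi(-1)^{\deg\varphi}\sum_{k\geq1}\left(j_{\nu(\varphi),k}/l\right)^{-2s}.
\]
\end{lem}

\begin{proof}
By scaling we may take $l=1$. The Hodge decomposition on $W$ splits the $L^2$ de Rham complex of the cone into an orthogonal sum of subcomplexes. The projections onto them commute with the distributional exterior derivative, so they preserve the domain of $d$. A coexact eigenform $\varphi$ of degree $q$ and eigenvalue $\lambda>0$ gives the subcomplex
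\[
\{u\varphi\}\longrightarrow\{u_1\,dx\wedge\varphi+u_2\,\tilde d\varphi\}\longrightarrow\{v\,dx\wedge\tilde d\varphi\},
\]
where $u,u_1,u_2,v$ are functions of $x$. Its positive spectrum in degree $q+1$ is the union of those in degrees $q$ and $q+2$. It therefore contributes $\frac{(-1)^q}{2}(\zeta^{(q+2)}-\zeta^{(q)})$ to the torsion zeta function, where $\zeta^{(i)}$ is its zeta function in degree $i$. Similarly, a harmonic $\varphi$, for which $\lambda=0$, gives the subcomplex $\{u\varphi\}\to\{v\,dx\wedge\varphi\}$, which contributes $-\frac{(-1)^q}{2}\zeta^{(q)}$.

Write $\alpha=\alpha_q$ and $\mu=\sqrt{\lambda+\alpha^2}$. In both cases the Laplace operator in degree $q$ is the operator in $L^2(x^{1-2\alpha}dx)$ associated with the quadratic form
\[
Q_{\alpha,\lambda}(u)=\int_0^1\left(|u'|^2+\lambda x^{-2}|u|^2\right)x^{1-2\alpha}dx
\]
on its maximal domain, restricted by $u(0)=0$ if $\varphi\in V_r$. This is a Bessel operator, with discrete spectrum and with the natural boundary condition $u'(1)=0$. The solutions of the eigenvalue equation for $\beta^2>0$ are $x^\alpha Z_\mu(\beta x)$, where $Z_\mu$ is a cylinder function.

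Suppose $\lambda>0$. Then $Q_{\alpha,\lambda}$ is finite only on the multiples of $x^\alpha J_\mu(\beta x)$. There is no further condition at the tip, since the term $\lambda x^{-2}|u|^2$ shows that cutting off near $x=0$ converges in the form norm. So the eigenvalues are the $\hat j_{\mu,\alpha,k}^2$. In degree $q+2$, the Hodge star turns $d^*$ into the minimal extension of the exterior derivative on the forms $u\,\tilde\star\tilde d\varphi$. Now $\tilde\star\tilde d\varphi$ is a coexact eigenform of degree $m-1-q$, and
\begin{equation}\label{dual}
\lambda_{m-1-q,n}=\lambda_{q,n},\qquad\alpha_{m-1-q}=-\alpha_q .
\end{equation}
We obtain the form $Q_{-\alpha,\lambda}$ with the condition $u(1)=0$, whose eigenvalues are the $j_{\mu,k}^2$. Both sequences of eigenvalues exceed $\lambda$, they interlace, and $j_{\mu,k}\geq j_{0,k}$. By Weyl's law on $W$, the double series converge absolutely for large $\Re s$.

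Suppose $\lambda=0$ and $\varphi\notin V_r$. If $\alpha\geq1$, the square integrable solution is $u=x^\alpha J_\alpha(\beta x)$. If $\alpha<1$, the constants belong to the form domain. This forces $x^{1-2\alpha}u'\to0$ at the tip, and selects $u=x^\alpha J_{-\alpha}(\beta x)$. In either case $u'$ is a multiple of $x^\alpha J_{|1-\alpha|}(\beta x)$, so $\beta=j_{|1-\alpha|,k}$. Finally, if $\varphi\in V_r$, then $\alpha=\frac12$ and $u=\sin\beta x$, so $\beta=(k-\frac12)\pi=j_{-1/2,k}$.
\end{proof}

\section{Zeta determinants of double series}
\label{s3}

As $t\to0$, the heat traces of $W$ have expansions
\[
\Tr\e^{-t\tilde\Delta^{(q)}}=\sum_{j=1}^ma_{q,j}t^{-j/2}+O(1),\qquad
\sum_n\e^{-t\lambda_{q,n}}=\sum_{j=1}^mb_{q,j}t^{-j/2}+O(1),
\]
in which only indices $j\equiv m\pmod 2$ occur. The second expansion follows from the first by the Hodge decomposition and induction on $q$, and
\begin{equation}\label{ab}
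a_{q,j}=b_{q,j}+b_{q-1,j},\qquad b_{-1,j}=b_{m,j}=0 .
\end{equation}
Set $b_{q,j}=0$ for $j>m$. Multiply the second expansion by $\e^{-t\alpha_q^2}$ and take the Mellin transform. It follows that $\zeta_q(s)=\sum_n\mu_{q,n}^{-2s}$ is meromorphic for $\Re s>0$, with at most simple poles, located at the points $s=j/2$ with $j\equiv m\pmod2$. The residue at $j/2$ is
\begin{equation}\label{res}
\kappa_{q,j}=\frac1{\Gamma(j/2)}\sum_{i\geq0}\frac{(-1)^i}{i!}\alpha_q^{2i}\,b_{q,j+2i}.
\end{equation}

Fix $\delta>0$ with $2\delta\leq\lambda_{q,n}$ for all $q,n$, and let $H$ be the half plane $\Re w\geq-\delta$. From now on $\lambda,\alpha,\mu$ stand for $\lambda_{q,n},\alpha_q,\mu_{q,n}$, all roots and logarithms are principal, and
\[
\rho=\sqrt{\mu^2+w},\qquad\tau=\frac{w}{\rho^2}=1-\frac{\mu^2}{\rho^2}.
\]
On $H$ we have $\Re\rho^2\geq\alpha^2+\lambda/2\geq\mu^2/2$. Hence
\begin{equation}\label{bounds}
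|\arg\rho|\leq\frac\pi4,\qquad\Re\rho>|\alpha|,\qquad|\tau|\leq3,\qquad|\rho|^2\geq\max\left(\frac{\mu^2}2,\frac{|w|}3\right).
\end{equation}
All estimates involving $\rho$ are understood to be uniform in $n$ and in $w\in H$.

For a holomorphic function $F$ of polynomial growth on $H$, define
\[
\M F(s)=\frac{s}{2\pi i}\int_{\delta-i\infty}^{\delta+i\infty}F(-\xi)\,\xi^{-s-1}d\xi .
\]
We need three formulas. Integrating by parts and closing the contour to the right gives
\begin{equation}\label{M1}
\M1=0,\qquad\M\log(a+w)=-a^{-s}\qquad(a>\delta,\ \Re s>0).
\end{equation}
If $F=O((1+|w|)^{-1/4})$, then $\M F$ is holomorphic for $\Re s>-\frac14$, and closing the contour to the left gives
\begin{equation}\label{M2}
\M F(s)=sF(0)+O(s^2).
\end{equation}
Finally, let $k\geq0$ and $j\geq1$. For $-\frac12<\Re s<0$ we can fold the contour onto the negative axis, and we get a Beta integral:
\begin{equation}\label{M3}
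\M(\tau^k\rho^{-j})=-\frac{s\sin\pi s}{\pi}\int_0^\infty\frac{w^{k-s-1}\,dw}{(\mu^2+w)^{k+j/2}}=\Phi_{k,j}(s)\,\mu^{-2s-j},
\end{equation}
where $\Phi_{k,j}(s)=-\frac{s\sin\pi s}{\pi}\mathrm B(k-s,s+\frac j2)$. The equality of the outer terms persists for $\Re s>-\frac12$. Near $s=0$,
\begin{equation}\label{Phi}
\Phi_{0,j}(s)=s+O(s^2),\qquad\Phi_{k,j}(s)=-s^2\int_0^1\tau^{k-1}(1-\tau)^{\frac j2-1}d\tau+O(s^3)\quad(k\geq1).
\end{equation}

\begin{lem}\label{sum}
Fix $q$. Let $F_n$ be holomorphic functions on $H$ such that
\[
F_n=\sum_{j=1}^mP_j(\tau)\rho^{-j}+O(|\rho|^{-m-1}),
\]
where the $P_j$ are polynomials independent of $n$, and $P_j(0)=0$ if $j\equiv m\pmod2$. Then
\[
Z(s)=\sum_n\M F_n(s),\qquad Z_0(s)=\sum_nF_n(0)\,\mu_{q,n}^{-2s}
\]
extend meromorphically to $\Re s>-\frac14$ and are regular at $s=0$. Moreover, $Z(0)=0$ and
\[
Z'(0)=Z_0(0)-\sum_{j\equiv m\ (2)}\kappa_{q,j}\int_0^1P_j(\tau)(1-\tau)^{\frac j2-1}\frac{d\tau}{\tau}.
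\]
\end{lem}

\begin{proof}
Write $P_j=\sum_kp_{k,j}\tau^k$, and let $G_n$ be the remainder. By \eqref{bounds}, $|G_n|\leq C\mu^{-m-1/2}(1+|w|)^{-1/4}$. By Weyl's law this bound is summable over $n$, so \eqref{M2} applies to $G=\sum_nG_n$. By \eqref{M3},
\begin{align*}
Z(s)&=\M G(s)+\sum_{k,j}p_{k,j}\Phi_{k,j}(s)\,\zeta_q(s+\tfrac j2),\\
Z_0(s)&=\sum_nG_n(0)\mu_{q,n}^{-2s}+\sum_jp_{0,j}\,\zeta_q(s+\tfrac j2).
\end{align*}
This gives the continuations. If $p_{0,j}\neq0$, then $\zeta_q$ is regular at $j/2$. Hence $Z_0$ is regular at $0$, and by \eqref{M2} and \eqref{Phi} the function $\M G$ and the terms with $k=0$ add up to $sZ_0(0)+O(s^2)$. In a term with $k\geq1$, the double zero in \eqref{Phi} meets at most a simple pole, with residue $\kappa_{q,j}$. These terms give the stated sum.
\end{proof}

\section{Splitting the torsion zeta function}
\label{s4}

For each pair $(q,n)$, consider the meromorphic function
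\[
y(w)=\frac{zI_\mu'(z)}{I_\mu(z)},\qquad w=z^2 .
\]
With $\theta=2w\,d/dw$, Bessel's equation becomes the Riccati equation
\begin{equation}\label{riccati}
\theta y+y^2=\rho^2,\qquad y(0)=\mu .
\end{equation}
The function $y+\alpha$ is the Dirichlet-to-Neumann function of the quadratic form $Q_{\alpha,\lambda}+w$.

\begin{lem}\label{dtn}
On $H$, the function $y$ is holomorphic and $\Re y>|\alpha|$. For $\Re s>1$,
\[
\M\log(y+\alpha)=\sum_{k\geq1}\left(j_{\mu,k}^{-2s}-\hat j_{\mu,\alpha,k}^{-2s}\right).
\]
\end{lem}

\begin{proof}
Let $u(x)=x^\alpha z^{-\mu}I_\mu(zx)$. Integration by parts gives
\[
u'(1)\overline{u(1)}=Q_{\alpha,\lambda}(u)+w\|u\|^2,\qquad\text{and}\qquad Q_{\alpha,\lambda}(u)>\lambda\|u\|^2 .
\]
So $u(1)$ and $u'(1)$ can vanish only for real $w<-\lambda$, and $y+\alpha=u'(1)/u(1)$ has positive real part on $H$. The same holds with $-\alpha$ in place of $\alpha$, which proves the first assertion.

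Both $u(1)$ and $u'(1)$ are entire functions of $w$ of order $\frac12$. The zeros $-j_{\mu,k}^2$ of $u(1)$ are simple. So are the zeros $-\hat j_{\mu,\alpha,k}^2$ of $u'(1)$, because there $\theta y=\lambda+w\neq0$ by \eqref{riccati}. By Hadamard's theorem,
\[
\log(y+\alpha)=\log(\mu+\alpha)+\sum_k\log\left(1+w/\hat j_{\mu,\alpha,k}^2\right)-\sum_k\log\left(1+w/j_{\mu,k}^2\right)
\]
on $H$. Since $|\log(1+v)|\leq2|v|$ for $\Re v\geq-\frac12$, we may apply \eqref{M1} term by term when $\Re s>1$.
\end{proof}

The functions $y+\alpha$ and $\rho\pm\alpha$ have positive real part on $H$, and $\rho^2-\alpha^2=\lambda+w$. Therefore
\begin{equation}\label{three}
\log(y+\alpha)=\frac12\log(\lambda+w)+\frac12\log\frac{\rho+\alpha}{\rho-\alpha}+\log\frac{y+\alpha}{\rho+\alpha}.
\end{equation}
The second term has the expansion
\begin{equation}\label{odd}
\frac12\log\frac{\rho+\alpha}{\rho-\alpha}=\sum_{j\leq m,\ j\text{ odd}}\frac{\alpha^j}{j}\rho^{-j}+O(|\rho|^{-m-1}).
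\end{equation}
The next lemma contains all that we need to know about the third.

\begin{lem}\label{ric}
There are polynomials $P_j(\tau,\alpha)$, independent of $q$ and $n$ and divisible by $\tau$, such that
\[
\log\frac{y+\alpha}{\rho+\alpha}=\sum_{j=1}^mP_j(\tau,\alpha)\rho^{-j}+O(|\rho|^{-m-1})
\]
and
\[
P_j(\tau,\alpha)=-\frac\tau2(-\alpha)^{j-1}+\text{terms of lower degree in }\alpha .
\]
\end{lem}

\begin{proof}
We have $\theta\rho=\tau\rho$ and $\theta\tau=2\tau(1-\tau)$. Define polynomials in $\tau$, all divisible by $\tau$, by
\[
y_0=-\frac\tau2,\qquad-2y_{j+1}=\tau\left(2(1-\tau)y_j'-jy_j\right)+\sum_{i=0}^jy_iy_{j-i}.
\]
Then $Y=\rho+\sum_{j=0}^{m-1}y_j(\tau)\rho^{-j}$ satisfies $\theta Y+Y^2-\rho^2=O(|\rho|^{1-m})$. By \eqref{riccati}, the function $f=\rho^m(y-Y)$ vanishes at $w=0$, and
\[
|\theta f+(y+Y-m\tau)f|\leq C|\rho| .
\]
Since $\Re y>0$ and $|\arg\rho|\leq\pi/4$, there is a constant $\rho_0$ such that $\Re(y+Y-m\tau)\geq|\rho|/2$ whenever $|\rho|\geq\rho_0$. At such points, along the ray from the origin,
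\[
|w|\frac{\partial|f|^2}{\partial|w|}=\Re(\bar f\,\theta f)\leq|\rho|\,|f|\left(C-\tfrac12|f|\right).
\]
The pairs $(n,w)$ with $|\rho|\leq\rho_0$ form a compact set, on which $|f|\leq C'$, say. Thus on each ray $|f|$ starts from $0$ and decreases wherever it exceeds $\max(2C,C')$, so it never exceeds this number. This proves
\[
y-\rho=\sum_{j=0}^{m-1}y_j(\tau)\rho^{-j}+O(|\rho|^{-m}).
\]
For large $|\rho|$, insert this into the Taylor series of $\log(1+X)$, where
\[
X=\frac{y-\rho}{\rho+\alpha}=(y-\rho)\sum_{i\geq1}(-\alpha)^{i-1}\rho^{-i}.
\]
The coefficient of $\rho^{-j}$ in $X^k$ is divisible by $\tau$ and has degree at most $j-k$ in $\alpha$. The only term of degree $j-1$ is $y_0(-\alpha)^{j-1}$. For bounded $|\rho|$ the required estimate holds by compactness.
\end{proof}

Now apply $\frac12\sum_q(-1)^q\sum_n\M$ to \eqref{three}. The Hodge decomposition on $W$ gives $t_W(s)=-\frac12\sum_q(-1)^q\sum_n\lambda_{q,n}^{-s}$, so by \eqref{M1} the first term yields $\frac12t_W(s)$. By Lemmas \ref{spec} and \ref{dtn},
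\begin{equation}\label{split}
t_{C_l(W)}(s)=t_{\rm reg}(s)+l^{2s}t_2(s),\qquad t_{\rm reg}(s)=l^{2s}\left(\tfrac12t_W(s)+t_1(s)\right)+t_{\rm har}(s),
\end{equation}
where
\[
t_1=\frac14\sum_{q=0}^{m-1}(-1)^q\sum_n\M\log\frac{\rho+\alpha}{\rho-\alpha},\qquad
t_2=\frac12\sum_{q=0}^{m-1}(-1)^q\sum_n\M\log\frac{y+\alpha}{\rho+\alpha}.
\]

\section{The regular part}
\label{s5}

\begin{prop}\label{preg}
The function $t_{\rm reg}$ is regular at $s=0$, and $t_{\rm reg}'(0)$ is the right hand side of the formula in Theorem \ref{main}, without the term $\ABM(\partial C_l(W))$.
\end{prop}

\begin{proof}
For $\nu\geq0$, the function $\sum_k(j_{\nu,k}/l)^{-2s}$ is regular at $s=0$, with derivative $-\log D_\nu$, where
\begin{equation}\label{bessel}
D_\nu=\frac{\sqrt{2\pi}\;l^{\nu+1/2}}{2^\nu\,\Gamma(\nu+1)};
\end{equation}
see \cite{Les}. This also holds for $\nu=-\frac12$, when the function is $(l/\pi)^{2s}(2^{2s}-1)\zeta_R(2s)$, with $\zeta_R$ the Riemann zeta function. Hence
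\[
t_{\rm har}'(0)=\frac12\sum_\varphi(-1)^{\deg\varphi}\log D_{\nu(\varphi)}.
\]
In this sum we pair the degrees $q$ and $m-q$, using $r_q=r_{m-q}$.

\smallskip
\emph{Odd case: $m=2p-1$.} By \eqref{dual}, the substitution $q\mapsto m-1-q$ changes the sign of $t_1$, so $t_1=0$. In odd dimension the zeta function of $\tilde\Delta^{(q)}$ takes the value $-r_q$ at $s=0$, so
\[
t_W(0)=-\frac12\sum_{q=0}^m(-1)^qq\,r_q=\frac12\sum_{q=0}^{p-1}(-1)^q(2p-1-2q)r_q .
\]
Moreover,
\[
t_{\rm har}'(0)=\frac12\sum_{q=0}^{p-1}(-1)^qr_q\log\frac{D_{p-q}}{D_{p-q-1}}=\frac12\sum_{q=0}^{p-1}(-1)^qr_q\log\frac{l}{2p-2q}.
\]
Since $t_{\rm reg}'(0)=\frac12\log T(W,g)+t_W(0)\log l+t_{\rm har}'(0)$, the assertion follows.

\smallskip
\emph{Even case: $m=2p$.} Now \eqref{dual} shows that $t_W=0$, and that the degrees $q$ and $m-1-q$ contribute equally to $t_1$. Only odd $j$ occur in \eqref{odd}, so Lemma \ref{sum} applies and produces no residue term. It gives $t_1(0)=0$ and
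\[
t_1'(0)=\frac12\sum_{q=0}^{p-1}(-1)^q\left.\left(\sum_n\mu_{q,n}^{-2s}\log\frac{\mu_{q,n}+\alpha_q}{\mu_{q,n}-\alpha_q}\right)\right|_{s=0},
\]
which is the regularised series of the theorem. Next, $D_{k-1/2}=2l^k/(2k-1)!!$ for integers $k\geq0$, with $(-1)!!=1$. Hence
\begin{align*}
t_{\rm har}'(0)&=\frac12\sum_{q=0}^{p-1}(-1)^qr_q\log\left(D_{p-q+\frac12}D_{p-q-\frac12}\right)+\frac{(-1)^p}{4}r_p\log\left(D_{\frac12}D_{-\frac12}\right)\\
&=\frac12\sum_{q=0}^{p-1}(-1)^qr_q\log\frac{4\,l^{2p-2q+1}}{(2p-2q+1)((2p-2q-1)!!)^2}+\frac{(-1)^p}{4}r_p\log(4l).
\end{align*}
The factors $4$ inside the logarithms contribute $\frac12\chi(W)\log2$ in total. Since $t_{\rm reg}'(0)=t_1'(0)+t_{\rm har}'(0)$, the assertion follows.
\end{proof}

\begin{rem}
The equality $\dim V_a=\dim V_r$ enters only in the last display. For an arbitrary orthogonal decomposition of $\Ha^p(W)$, the theorem holds with $\frac{(-1)^p}{2}\dim V_a\log l$ in place of $\frac{(-1)^p}{4}r_p\log l$.
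\end{rem}

\section{Identification of the anomaly boundary term}
\label{s6}

For $j\geq1$, put
\[
L_j=\int_W\int^B\e^{-\frac12\dot R}\,\dot S^j .
\]
Up to normalisation, these numbers are the Lipschitz-Killing curvatures of $W$. For reasons of degree, $L_j=0$ unless $j\leq m$ and $j\equiv m\pmod2$. Expanding $\e^{-u^2\dot S^2}$ in \eqref{BM} and integrating over $u$, we find
\begin{equation}\label{BM2}
\ABM(\partial C_l(W))=\frac12\sum_{j\geq1}\frac{1}{j\,\Gamma(j/2)}\sum_{i\geq0}\frac{(-1)^i}{i!}\,\frac{L_{j+2i}}{j+2i}.
\end{equation}
The same numbers are found in the heat coefficients of $W$. The proof of the next lemma is in the appendix.

\begin{lem}\label{pat}
For $1\leq j\leq m$,
\[
\sum_{q=0}^m(-1)^q\left(\frac m2-q\right)^ka_{q,j}=\begin{cases}0,&0\leq k<j,\\ L_j,&k=j.\end{cases}
\]
\end{lem}

\begin{prop}\label{psing}
The function $t_2$ is regular at $s=0$, with $t_2(0)=0$ and $t_2'(0)=\ABM(\partial C_l(W))$.
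\end{prop}

\begin{proof}
We first transfer Lemma \ref{pat} to coexact forms. Given $k\geq0$, choose a polynomial $h$ such that $h(X+\frac12)-h(X-\frac12)=X^k$. Its leading term is $X^{k+1}/(k+1)$. Since $\frac m2-q=-\alpha_q+\frac12$, equation \eqref{ab} and Lemma \ref{pat} give
\begin{equation}\label{cex}
\sum_{q=0}^{m-1}(-1)^q(-\alpha_q)^kb_{q,j}=\sum_{q=0}^m(-1)^qh\left(\frac m2-q\right)a_{q,j}=\begin{cases}0,&k<j-1,\\ L_j/j,&k=j-1.\end{cases}
\end{equation}
Apply this with $(k+2i,j+2i)$ in place of $(k,j)$ to each term of \eqref{res}. We obtain
\begin{equation}\label{cancel}
\sum_{q=0}^{m-1}(-1)^q(-\alpha_q)^k\kappa_{q,j}=\begin{cases}0,&k<j-1,\\[2pt]
\displaystyle\frac1{\Gamma(j/2)}\sum_{i\geq0}\frac{(-1)^i}{i!}\,\frac{L_{j+2i}}{j+2i},&k=j-1.\end{cases}
\end{equation}

By Lemma \ref{ric}, we can apply Lemma \ref{sum} to $F_n=\log\frac{y+\alpha}{\rho+\alpha}$. Here $Z_0=0$, because $y=\rho=\mu$ at $w=0$. So $t_2$ is regular at $s=0$, $t_2(0)=0$, and
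\[
t_2'(0)=\frac12\sum_{j=1}^m\sum_{q=0}^{m-1}(-1)^q\,\Pi_j(\alpha_q)\,\kappa_{q,j},\qquad
\Pi_j(\alpha)=-\int_0^1P_j(\tau,\alpha)(1-\tau)^{\frac j2-1}\frac{d\tau}\tau .
\]
Again by Lemma \ref{ric}, $\Pi_j$ is a polynomial with leading term
\[
\frac12(-\alpha)^{j-1}\int_0^1(1-\tau)^{\frac j2-1}d\tau=\frac{(-\alpha)^{j-1}}{j}.
\]
By \eqref{cancel}, the lower terms of $\Pi_j$ contribute nothing, and the leading term contributes the $j$-th summand of \eqref{BM2}.
\end{proof}

Theorem \ref{main} follows from \eqref{split} and Propositions \ref{preg} and \ref{psing}.

\begin{rem}
As a check on the signs, \eqref{BM2} equals $\Vol(W)/4\pi$ for $m=1$, and $\frac34a-\frac1{12}a^3$ for the three dimensional sphere of radius $a$. These values agree with the formula for odd dimensional spheres in \cite[Theorem 1.2]{HS1}.
\end{rem}

\appendix

\section{Formulas for the heat coefficients of the section}

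We prove Lemma \ref{pat} by the standard argument for the local Gauss-Bonnet theorem. Both sides of the identity vanish if $m-j$ is odd, so let $m-j=2i$.

The operators $c_a=e^a\wedge-\iota_{e_a}$ and $\hat c_a=e^a\wedge+\iota_{e_a}$ anticommute pairwise, satisfy $c_a^2=-1$ and $\hat c_a^2=1$, and generate $\operatorname{End}(\Lambda T^*W)$. Say that an endomorphism has \emph{length} at most $k$ if it is a linear combination of products of at most $k$ generators. Replacing $c_a$ by $e^a$ and $\hat c_a$ by $\hat e^a$ in the products of exactly $k$ generators defines its symbol $\sigma_k\in\Lambda T^*W\hat\otimes\Lambda T^*W$. Symbols are multiplicative.

The supertrace $\Str=\sum_q(-1)^q\Tr|_{\Lambda^q}$ vanishes on endomorphisms of length less than $2m$, and takes the value $(-2)^m$ on $c_1\hat c_1\cdots c_m\hat c_m$. The Berezin integral of the symbol of this product is $(-1)^m\pi^{-m/2}d{\rm vol}$. Therefore, for every endomorphism $A$,
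\begin{equation}\label{str}
(4\pi)^{-m/2}\Str(A)\,d{\rm vol}=\int^B\sigma_{2m}(A).
\end{equation}
If $N$ is the operator of multiplication by the degree, then $\frac m2-N=-\frac12\sum_ac_a\hat c_a$. The Weitzenb\"ock formula \cite[Chapter IV]{BZ} reads $\tilde\Delta=\nabla^*\nabla+E$, where
\[
E=\frac14{\rm scal}+\frac18\sum_{a,b,a',b'}\langle e_{a'},R(e_a,e_b)e_{b'}\rangle\,c_ac_b\hat c_{a'}\hat c_{b'} .
\]
Thus $\sigma_2(\frac m2-N)=\dot S$ and $\sigma_4(E)=\frac12\dot R$.

Fix a point of $W$, take normal coordinates $\xi$ centred at it, and trivialise $\Lambda T^*W$ by radial parallel transport. By \cite[Theorems 2.26 and 2.30]{BGV}, the heat kernel on the diagonal at this point is asymptotic to $(4\pi t)^{-m/2}\sum_{n\geq0}t^nU_n(0)$, where
\[
U_0=1,\qquad U_n(\xi)=-\int_0^1v^{n-1}(KU_{n-1})(v\xi)\,dv,\qquad K=(\det g)^{1/4}\,\tilde\Delta\,(\det g)^{-1/4}.
\]
In this trivialisation $\nabla_a=\partial_a+\omega_a$, where $\omega_a$ has length at most $2$ and $\omega_a(0)=0$. So $K$ is the sum of a differential operator whose coefficients have length at most $2$, and of the endomorphism $E-\sum g^{ab}\omega_a\omega_b$. The latter has length at most $4$, and equals $E$ at $\xi=0$. By induction, $U_n(\xi)$ has length at most $4n$, and
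\[
\sigma_{4n}(U_n(0))=-\frac1n\,\sigma_4(E)\,\sigma_{4n-4}(U_{n-1}(0))=\frac1{n!}\left(-\frac12\dot R\right)^n .
\]

The sum in Lemma \ref{pat} equals $(4\pi)^{-m/2}\int_W\Str\left((\frac m2-N)^kU_i(0)\right)d{\rm vol}$. The endomorphism under the supertrace has length at most $2k+4i=2m-2(j-k)$. If $k<j$, its supertrace vanishes. If $k=j$, its symbol $\sigma_{2m}$ is $\dot S^j(-\frac12\dot R)^i/i!$, and \eqref{str} shows that the sum is $L_j$.\qed

\end{document}
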